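\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Khr}{Kh^{r}}
\newcommand{\HFL}{\widehat{HFL}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Khovanov rank and the detection of unlinks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that if an $n$--component link has vanishing linking numbers and its mod $2$ Khovanov homology has dimension less than $4\cdot 2^n$, then it is the unlink or the split union of a trefoil and an unlink. With no assumption on linking numbers, dimension less than $\frac32\cdot2^n$ forces the link to be a forest of unknots. Both constants are optimal. The main ingredient is a lower bound for Khovanov homology in terms of selected Alexander gradings of link Floer homology.
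\end{abstract}

\section{Introduction}

There are nontrivial links with the Jones polynomial of an unlink \cite{EKT}. Khovanov homology \cite{Kh} does better. Kronheimer and Mrowka proved that it detects the unknot \cite{KM}, and Hedden and Ni proved that it detects the $n$--component unlink when regarded as a module over
$$\F[X_0,\dots,X_{n-1}]/(X_0^2,\dots,X_{n-1}^2),\qquad \F=\Z/2\Z,$$
see \cite{HN}. We use coefficients in $\F$ throughout.

The theorem of Hedden and Ni has since been improved in several ways. Batson and Seed replaced the module structure by the bigrading \cite{BS}, and Lipshitz and Sarkar showed that the module detects split links \cite{LS}. Xie and Zhang showed that $\dim Kh(L)$ takes its minimal value $2^n$ exactly when $L$ is a \emph{forest of unknots}, that is, a link built from unknots and Hopf links by connected sums and split unions \cite{XZ1}. They went on to classify the links of dimension at most $8$ and the three-component links of dimension $12$ \cite{XZ2}.

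These results leave open how close a nontrivial link can come to the minimum. For general $n$, the best bound known to us for a link which is not a forest is $\dim Kh(L)\ge 2^n+4$, which follows from \cite{XZ1} and parity. The purpose of this article is to show that the gap is in fact a fixed multiple of $2^n$, and to find the multiple.

\begin{theorem}\label{thm:unlink}
Let $L$ be a link of $n$ components whose pairwise linking numbers vanish. Then exactly one of the following holds:
\begin{enumerate}
\item $L$ is the unlink, and $\dim Kh(L)=2^n$;
\item $L$ is the split union of a trefoil and an unlink, and $\dim Kh(L)=3\cdot2^n$;
\item $\dim Kh(L)\ge 4\cdot 2^n$.
\end{enumerate}
\end{theorem}

In particular, a nontrivial Brunnian link of $n\ge3$ components has $\dim Kh(L)\ge2^{n+2}$. Theorem~\ref{thm:unlink} contains the unlink detection theorems of \cite{HN,BS}; see Remark~\ref{rem:HN}. For arbitrary linking numbers we have:

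\begin{theorem}\label{thm:forest}
Let $L$ be a link of $n$ components. If $\dim Kh(L)<\frac32\cdot 2^{n}$, then $L$ is a forest of unknots.
\end{theorem}

The constant $4$ is optimal for every $n\ge2$, and the constant $\frac32$ is optimal for every $n\ge3$ (Subsection~\ref{subsec:sharp}). Both theorems rest on the following geometric statement, whose constant is also optimal for every $n\ge 2$.

\begin{theorem}\label{thm:surface}
Let $L$ be a link of $n$ components with $\dim Kh(L)<4\cdot2^n$. Then every component $K$ of $L$ has a Seifert surface of genus $g(K)$ which meets each other component $K'$ transversely in exactly $|\lk(K,K')|$ points.
\end{theorem}

We work with Nahm's spectral sequence from Khovanov homology to unoriented link Floer homology \cite{Nahm}. Its known consequence $\dim Kh(L)\ge 2^{2-n}\dim\HFL(L)$, first proved over $\mathbb Q$ in reduced form by Dowlin \cite{Dowlin}, loses a factor exponential in $n$. We show in Theorem~\ref{thm:sparse} that nothing is lost if one counts only a ``sparse'' set of Alexander gradings. We then show that a minimal link violating the conclusion of Theorem~\ref{thm:surface} has Floer homology in a sparse set of size $2^{n-1}$.

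Some of the strategy has precedents. The reduction of Theorem~\ref{thm:forest} to a link whose linking graph is a cycle follows Xie and Zhang \cite{XZ1}, who also use the Alexander polynomial to bound Khovanov homology. Rank bounds for link Floer homology obtained by deleting components appear in work of Kim \cite{Kim} and of Binns and Dey \cite{BD}. Section~\ref{sec:torsion} was suggested by Carlsson's conjecture on the ranks of free complexes, proved in characteristic two by VandeBogert \cite{VB}. The Alexander gradings allow an elementary argument, and we do not use his theorem.

\vskip0.1in
\noindent{\bf Outline:} Sections~\ref{sec:Kh} and~\ref{sec:HFL} collect what we need about Khovanov homology and link Floer homology. Section~\ref{sec:sparse} proves the inequality for sparse sets, and Section~\ref{sec:torsion} produces large sparse sets. The three theorems are proved in Section~\ref{sec:main}.

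\section{Preliminaries on Khovanov homology}\label{sec:Kh}

Write $\Khr(L)$ for reduced Khovanov homology. Over $\F$, and for any choice of marked component, $\dim Kh(L)=2\dim\Khr(L)$ in each homological degree \cite{Shu}. For a link of $n$ components we set
$$\rho(L)=2^{-n}\dim Kh(L)=2^{1-n}\dim\Khr(L).$$
This number does not depend on orientations. Mirroring negates the homological grading, so it also preserves $\rho$. The Euler characteristic of $Kh(L)$ is $2^n$, and hence
\begin{equation}\label{eq:parity}
\dim\Khr(L)=2^{n-1}+2\,o(L),
\end{equation}
where $o(L)$ is the dimension of the part of $\Khr(L)$ in odd homological degrees. Thus $\rho\ge1$, and $\rho$ is an odd integer for knots. We will use three known results.
\begin{itemize}
\item[(K1)] If $L$ is the union of disjoint sublinks $L'$ and $L''$, then $\rho(L)\ge\rho(L')\rho(L'')$ \cite[Theorem 1.1]{BS}. In particular $\rho(L)\ge\rho(L')$. Equality holds in the first inequality for split unions, by the K\"unneth formula.
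\item[(K2)] A knot has $\rho=1$ if and only if it is the unknot \cite{KM}, and $\rho=3$ if and only if it is a trefoil \cite{BalSiv}.
\item[(K3)] A link has $\rho=1$ if and only if it is a forest of unknots \cite{XZ1}.
\end{itemize}

The \emph{linking graph} of $L$ has a vertex for each component and an edge for each pair with nonzero linking number. Forests of unknots are the links obtained from the empty link by repeatedly adding a split unknot or a meridian of an existing component. Such a link has linking numbers $0,\pm1$. Its linking graph is a forest, and this graph determines the unoriented link.

Let $M$ be the four-component link obtained from the Hopf link by replacing each component with two $0$--framed parallel copies.

\begin{lem}\label{lem:small}
If $L$ has at most three components and is not a forest of unknots, or if $L=M$, then $\rho(L)\ge\frac32$.
\end{lem}

\begin{proof}
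The linking graph of $M$ is a $4$--cycle, so in all cases $o(L)\ge1$ by (K3). For $n\le3$ the claim now follows from \eqref{eq:parity}.

Realize $M$ in the unit sphere of $\mathbb C^2$ as the four circles $z=\pm\frac12$, $w=\pm\frac12$, and give the two circles $w=\pm\frac12$ opposite directions. The map $(z,w)\mapsto(\bar z,-w)$ reverses the orientation of $S^3$ and preserves this oriented link. So $\Khr(M)$ has the same dimension in homological degrees $i$ and $-i$, and $o(M)$ is even. Hence $o(M)\ge2$ and $\dim\Khr(M)\ge12$.
\end{proof}

\subsection{Examples: the constants are optimal}\label{subsec:sharp}

Adding a split unknot does not change $\rho$. The Whitehead link is non-split and alternating with determinant $8$, so it has $\dim\Khr=8$ and $\rho=4$. Its components are unknots with linking number zero, and neither bounds a disk disjoint from the other. Its split unions with unlinks therefore show that Theorems~\ref{thm:unlink} and~\ref{thm:surface} are sharp for all $n\ge2$.

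The torus link $T(3,3)$, which is L6n1 up to mirroring, has $\dim Kh=12$ \cite{XZ2}, so $\rho=\frac32$. Its split unions with unlinks show that Theorem~\ref{thm:forest} is sharp for all $n\ge3$.

\section{Preliminaries on link Floer homology}\label{sec:HFL}

\subsection{The link Floer complex}

Let $R_m=\F[U_1,V_1,\dots,U_m,V_m]$. By a \emph{graded complex} over $R_m$ we mean a finitely generated free $R_m$--module $D$ with a differential $\partial$ and the following two gradings.
\begin{itemize}
\item An Alexander grading $A=(A_1,\dots,A_m)$ with values in a coset of $\Z^m\subset\R^m$. It is preserved by $\partial$, while $U_i$ lowers $A_i$ by one and $V_i$ raises $A_i$ by one.
\item A $\Z/2$--grading in which the variables are even and $\partial$ is odd.
\end{itemize}
Let $\widehat D$ be the complex obtained by setting all variables to zero. We call $D$ \emph{minimal} if $\widehat D$ has zero differential.

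The complex $D/(U_1,V_1)$ splits according to the value of $A_1$. We write $D[s]$ for the summand with $A_1=s$. It is a graded complex in the remaining $m-1$ pairs of variables.

Let $L=K_1\cup\dots\cup K_n$ be an oriented link, and take a Heegaard diagram with two basepoints $w_i,z_i$ on each $K_i$. Counting a holomorphic disk $\phi$ with weight $\prod_i U_i^{n_{w_i}(\phi)}V_i^{n_{z_i}(\phi)}$ gives a graded complex $C(L)$ over $R_n$ \cite{OSlink,Zemke}. Here $\partial^2=0$ because each component carries a single pair of basepoints. The grading $A_i$ takes values in $\Z+\frac12\lk(K_i,L-K_i)$, and the $\Z/2$--grading is the parity of the Maslov grading.

There is also a $\delta$--grading in which every variable has degree $-1$. So a matrix entry of $\partial$ with nonzero constant term equals $1$, and can be cancelled. We replace $C(L)$ by the resulting homotopy equivalent minimal complex. Thus $\widehat{C(L)}=\HFL(L)$.

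We use the following properties. The first two are from \cite{OSlink}.
\begin{itemize}
\item[(F1)] The groups $\HFL(L,a)$ and $\HFL(L,-a)$ have equal dimension. Adding a split unknot to $L$ doubles each group, and the new Alexander grading is zero. For $n\ge2$,
$$\sum_a\chi\big(\HFL(L,a)\big)\,t^a=\Delta_L\cdot\prod_{i=1}^n(t_i^{1/2}-t_i^{-1/2}),$$
where $\Delta_L$ is a suitable normalization of the multivariable Alexander polynomial.
\item[(F2)] Let $n\ge2$. In $C(L)$ set one of $U_j,V_j$ equal to $1$ and all other variables equal to $0$. The resulting homology is graded by $(A_i)_{i\ne j}$. It is the sum of two copies of $\HFL(L-K_j)$, with grading shifted by one of the two vectors $\pm\frac12\big(\lk(K_i,K_j)\big)_{i\neq j}$.
\end{itemize}
Property (F2) is \cite[Proposition 7.1]{OSlink}, applied to both orientations of $K_j$.

The link to Khovanov homology is the following theorem.

\begin{thm}[{Nahm \cite[Theorem 1.2]{Nahm}}]\label{thm:Nahm}
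There is a spectral sequence from the reduced Khovanov homology of the mirror of $L$, marked on $K_n$, to the homology of
$$C(L)/(U_1+V_1,\ \dots,\ U_{n-1}+V_{n-1},\ U_n,\ V_n).$$
In particular, this homology has dimension at most $\dim\Khr(L)$.
\end{thm}

In \cite{Nahm} the common value of $U_i$ and $V_i$ is written $U_i^{1/2}$, and this homology is the reduced hat version $\widetilde{HFL'}$ of unoriented link Floer homology.

\subsection{Seifert surfaces and the Thurston norm}

Let $E$ be the exterior of $L$, with meridians $\mu_i$ and Seifert longitudes $\lambda_i$. A \emph{trivial component} of $L$ is a split unknot. If $L$ has none, then \cite[Theorem 1.1]{OSnorm} says that the Thurston norm $x(h)$ of any $h\in H^1(E;\Z)$ satisfies
\begin{equation}\label{eq:norm}
x(h)+\sum_i|h(\mu_i)|=2\max\Big\{\sum_i h(\mu_i)\,a_i\ \Big|\ \HFL(L,a)\ne0\Big\}.
\end{equation}

In this case $\partial E$ is incompressible. We may cap off inessential boundary circles of a norm-minimizing surface, and join adjacent oppositely oriented boundary circles by annuli. So $h$ is dual to a norm-minimizing surface which is \emph{coherent}, meaning that it meets each torus in parallel essential curves with the same orientation. These curves are determined by the numbers $h(\mu_j)$ and $h(\lambda_j)=\sum_{k\neq j}\lk(K_j,K_k)h(\mu_k)$.

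Call a Seifert surface for $K_i$ \emph{efficient} if it meets each other $K_j$ transversely in exactly $|\lk(K_i,K_j)|$ points. Such surfaces exist, by tubing. Let $g_L(K_i)\ge g(K_i)$ be their minimal genus, and put $\ell_i=\sum_{j\ne i}|\lk(K_i,K_j)|$.

\begin{lem}\label{lem:width}
The largest and smallest values of $A_i$ on $\HFL(L)$ are $\pm\big(g_L(K_i)+\frac12\ell_i\big)$.
\end{lem}

\begin{proof}
The claim is clear from (F1) if $K_i$ is a trivial component, and other trivial components affect neither side. So assume that there are none. Let $h(\mu_i)=1$ and $h(\mu_j)=0$ for $j\neq i$. An efficient surface of genus $g$ meets $E$ in a surface dual to $h$ which is not a disk. Hence $x(h)\le 2g_L(K_i)+\ell_i-1$.

Conversely, take a coherent norm-minimizing surface. Its boundary consists of $\lambda_i$ and $|\lk(K_i,K_j)|$ meridians of each $K_j$. A component not containing $\lambda_i$ caps off to a closed surface in $S^3$ which meets each $K_j$ with constant sign, so that component has no boundary. The component containing $\lambda_i$ therefore caps off to an efficient surface. Thus $x(h)=2g_L(K_i)+\ell_i-1$, and the lemma follows from \eqref{eq:norm} and (F1).
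\end{proof}

\section{Sparse sets and the spectral sequence}\label{sec:sparse}

We first estimate the effect of identifying one pair of variables.

\begin{lem}\label{lem:one}
Let $D$ be a free $\F[U,V]$--module, of any rank, with a basis that is homogeneous for a grading $A$ in which $U,V$ have degrees $-1,1$. Let $\partial$ be a differential on $D$ preserving $A$. If no two elements of $S\subset\R$ differ by $1$, then
$$\dim H\big(D/(U+V)\big)\ \ge\ \sum_{s\in S}\dim H\big(D/(U,V)\big)_s .$$
\end{lem}

\begin{proof}
Put $\widehat D=D/(U,V)$ and $P=D/(U+V)$. The complex $P$ is free over $\F[X]$, where $X=U=V$, and $P/X=\widehat D$. We may assume that $H(P)$ is finite-dimensional. The long exact sequences for multiplication by $X$ and $X^2$ show that $H(\widehat D)$ is finite-dimensional and that
\begin{equation}\label{eq:X2}
\dim H(P/X^2)\le2\dim H(P).
\end{equation}

In the given basis write $\partial=\partial_0+U\Phi+V\Psi+\cdots$. The map $\Phi$ raises $A$ by one, and $\Psi$ lowers it by one. The connecting homomorphism of
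$$0\to\widehat D\xrightarrow{\ X\ }P/X^2\to\widehat D\to0$$
is the endomorphism $B=(\Phi+\Psi)_*$ of $H(\widehat D)$. Hence $\dim H(P/X^2)=2\dim\ker B$, and \eqref{eq:X2} gives $\dim H(P)\ge\dim\ker B$. The coefficient of $X^2$ in the equation $\partial^2=0$ on $P$ shows that $B^2=0$.

Let $W=\bigoplus_{s\in S}H(\widehat D)_s$. The subspace $BW$ is supported in gradings outside $S$, so $W\cap BW=0$. Therefore $\ker B$ contains the direct sum $(W\cap\ker B)\oplus BW$, whose dimension is $\dim W$.
\end{proof}

\begin{defn}
Every subset of $\R^0$ is \emph{sparse}. For $m\ge1$, a set $S\subset\R^m$ is \emph{sparse} if no two of its points have first coordinates differing by $1$, and each slice $S_s=\{a\mid(s,a)\in S\}$ is sparse in $\R^{m-1}$.
\end{defn}

For example, $\{\pm1\}^m$ is sparse. In general the slices may vary with $s$.

\begin{thm}\label{thm:sparse}
For any ordering of the components of $L$ and any sparse set $S\subset\R^{n-1}$,
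$$\dim\Khr(L)\ \ge\ \sum_{a\in S}\ \sum_{s}\dim\HFL\big(L,(a,s)\big).$$
\end{thm}

\begin{proof}
We claim that for a graded complex $D$ over $R_m$ and a sparse set $S\subset\R^m$,
$$\dim H\big(D/(U_i+V_i)_{i\ge1}\big)\ge\sum_{a\in S}\dim H(\widehat D)_a .$$
This is trivial for $m=0$. For $m\ge1$, the complex $D/(U_i+V_i)_{i\ge2}$ is free over $\F[U_1,V_1]$ and is still graded by $A_1$. By Lemma~\ref{lem:one}, the left side is at least
$$\sum_s\dim H\big(D[s]/(U_i+V_i)_{i\ge2}\big),$$
where $s$ runs over the first coordinates of points of $S$. The claim follows by applying the inductive hypothesis to each $D[s]$ and $S_s$.

Now take $D=C(L)/(U_n,V_n)$, graded by $(A_1,\dots,A_{n-1})$, and use Theorem~\ref{thm:Nahm}.
\end{proof}

\section{A nontriviality theorem for torsion complexes}\label{sec:torsion}

Call a graded complex over $R_m$ \emph{torsion} if it becomes acyclic whenever one of the $2m$ variables is set to $1$ and the others to $0$. If $D$ is torsion, then so is each $D[s]$, because its specializations are direct summands of specializations of $D$.

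\begin{lem}\label{lem:spread}
Let $D$ be a nonzero minimal torsion complex over $R_m$, $m\ge1$. The largest and smallest values $t,b$ of $A_1$ on $\widehat D$ satisfy $t-b\ge2$. If $m=1$, then $\dim\widehat D\ge4$.
\end{lem}

\begin{proof}
Setting the other variables to zero, we may assume $m=1$. Write $\partial=U\Phi+V\Psi+\cdots$. The coefficient of $UV$ in $\partial^2=0$ gives $\Phi\Psi+\Psi\Phi=0$.

Suppose $t-b\le1$. Then $\partial$ has no terms $U^k$ or $V^k$ with $k\ge2$, so $(\widehat D,\Phi)$ and $(\widehat D,\Psi)$ are both acyclic. If $t=b$ this is impossible, as $\Phi=0$. If $t=b+1$, it says that $\Phi\colon\widehat D_b\to\widehat D_t$ and $\Psi\colon\widehat D_t\to\widehat D_b$ are isomorphisms. Then $\Phi\Psi+\Psi\Phi$ is an isomorphism, a contradiction.

Since $D$ has an acyclic specialization, it has equally many even and odd generators. It remains to exclude a basis $x,y$ with $\partial x=fy$ and $\partial y=gx$. Here $fg=0$, so we may take $g=0$. As $D$ is torsion and minimal, $f$ contains both a monomial $U^j$ and a monomial $V^k$ with $j,k\ge1$. This contradicts the homogeneity of $f$ for the Alexander grading.
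\end{proof}

\begin{thm}\label{thm:torsion}
Let $D$ be a nonzero minimal torsion complex over $R_m$, $m\ge1$. There is a sparse set $S\subset\R^{m-1}$ with $2^{m-1}$ elements such that
$$\sum_s\dim\widehat D_{(a,s)}\ge4\qquad\text{for every }a\in S.$$
\end{thm}

\begin{proof}
The case $m=1$ is in Lemma~\ref{lem:spread}. For $m\ge2$, let $t,b$ be as in that lemma. The complexes $D[t]$ and $D[b]$ are nonzero, minimal and torsion, so induction gives sets $S_t$ and $S_b$. Since $t-b\ge2$, the set $(\{t\}\times S_t)\cup(\{b\}\times S_b)$ is sparse, and it has the required properties.
\end{proof}

\section{Links with small Khovanov homology}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Suppose $g_L(K_1)>g(K_1)$. We must show that $\rho(L)\ge4$. By (K1) we may pass to a minimal sublink containing $K_1$ for which this inequality of genera holds. Thus $n\ge2$, and $g_{L-K_j}(K_1)=g(K_1)$ for all $j\ge2$.

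Put $T=g_L(K_1)+\frac12\ell_1$, and note that $T\ge1$. By Lemma~\ref{lem:width}, the minimal complexes $C(L)[T]$ and $C(L)[-T]$ are nonzero. We claim that they are torsion.

Fix $j\ge2$, and set $U_j$ or $V_j$ to $1$ and all other variables to $0$. By (F2) and Lemma~\ref{lem:width} applied to $L-K_j$, the homology of this specialization of $C(L)$ is supported where
$$|A_1|\le g(K_1)+\tfrac12\big(\ell_1-|\lk(K_1,K_j)|\big)+\tfrac12|\lk(K_1,K_j)|=g(K_1)+\tfrac12\ell_1<T.$$
This proves the claim.

Theorem~\ref{thm:torsion}, with $m=n-1$, gives sparse sets $S_\pm\subset\R^{n-2}$ of size $2^{n-2}$ for the two complexes. Since $2T\ge2$, the set
$$S=(\{T\}\times S_+)\cup(\{-T\}\times S_-)$$
is sparse. Each of its $2^{n-1}$ points contributes at least $4$ to the sum in Theorem~\ref{thm:sparse}. Hence $\dim\Khr(L)\ge4\cdot2^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unlink}]
Suppose $\rho(L)<4$. By (K1) and (K2), every component is an unknot or a trefoil, and at most one is a trefoil. By Theorem~\ref{thm:surface}, each unknotted component bounds a disk disjoint from the other components, so it splits off. Thus $L$ is the unlink or the split union of a trefoil and an unlink. These have $\rho=1$ and $\rho=3$ respectively.
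\end{proof}

\begin{rem}\label{rem:HN}
Suppose that $Kh(L)$ is a cyclic module over the ring in the introduction, or that it has the bigraded dimensions of the unlink. Then it has dimension at most $2^n$. It is also supported in one homological degree, since the ring is local and acts with homological degree zero. By universal coefficients and Lee's theorem \cite{Lee}, all linking numbers vanish. So Theorem~\ref{thm:unlink} applies, and $L$ is the unlink.
\end{rem}

For Theorem~\ref{thm:forest} we need to analyze one family of links.

\begin{prop}\label{prop:cycle}
Let $L=K_1\cup\dots\cup K_n$, $n\ge4$, be a link whose linking graph is an $n$--cycle and whose proper sublinks are forests of unknots. If $g_L(K_i)=0$ for all $i$, then $\rho(L)\ge\frac32$.
\end{prop}

\begin{proof}
Number the components around the cycle, with indices modulo $n$. Put $l_i=\lk(K_i,K_{i+1})=\pm1$ and $\eta=\prod_i l_i$. By Lemma~\ref{lem:width}, $\HFL(L)$ is supported in $\{-1,0,1\}^n$.

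\medskip
\noindent{\bf Step 1: the Alexander polynomial.} By (F1) we can write
$$\Delta_L=\sum_{\eps\in\{\pm1\}^n}\eps_1\cdots\eps_n\,c(\eps)\,t_1^{\eps_1/2}\cdots t_n^{\eps_n/2},\qquad c(\eps)\in\Z.$$
The link $L-K_i$ is a connected sum of Hopf links along a path. Its Alexander polynomial is the product of the factors $t_j-1$ over the interior vertices of the path. The Torres formula \cite{Torres} therefore gives, up to a unit,
$$\Delta_L|_{t_i=1}\doteq\big(t_{i-1}^{l_{i-1}}t_{i+1}^{l_i}-1\big)\prod_{j\ne i-1,i,i+1}(t_j-1).$$
All exponents on the left are $\pm\frac12$, which determines the unit up to sign. Comparing coefficients, we find a sign $\sigma_i$ such that
\begin{equation}\label{eq:diff}
c|_{\eps_i=1}-c|_{\eps_i=-1}=\frac{\sigma_i}2\,\big(l_{i-1}\eps_{i-1}+l_i\eps_{i+1}\big).
\end{equation}

Expand $c$ as a multilinear polynomial in $\eps_1,\dots,\eps_n$. By \eqref{eq:diff}, the only nonconstant monomials that occur are the $\eps_i\eps_{i+1}$. The coefficient of $\eps_i\eps_{i+1}$ equals both $\sigma_il_i/4$ and $\sigma_{i+1}l_i/4$. So all the $\sigma_i$ agree, and
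$$c(\eps)=\text{const}\pm\frac14\sum_il_i\eps_i\eps_{i+1}.$$
Thus $c(\eps)$ is a strictly monotone function of
$$k(\eps)=\#\{i\mid l_i\eps_i\eps_{i+1}=-1\}.$$
We have $(-1)^{k(\eps)}=\eta$, and each value $k$ of this parity is taken by $2\binom nk$ vectors $\eps$. Hence $c$ vanishes at no more than $2N$ vectors, where $N$ is the largest $\binom nk$ with $(-1)^k=\eta$.

\medskip
\noindent{\bf Step 2: the case $n\ge5$, and the case $n=4$, $\eta=-1$.} Fix $a\in\{\pm1\}^{n-1}$ and put $c_\pm=c(a,\pm1)$. By (F1), the Euler characteristics of $\HFL(L,(a,s))$ for $s=1,0,-1$ are, up to sign,
$$c_+,\qquad c_++c_-,\qquad c_-.$$
By \eqref{eq:diff} the integers $c_\pm$ differ by at most one, so $|c_++c_-|=|c_+|+|c_-|$. Theorem~\ref{thm:sparse} with $S=\{\pm1\}^{n-1}$ now gives
$$\dim\Khr(L)\ge2\sum_\eps|c(\eps)|\ge2\,(2^n-2N).$$

The ratio $\binom n{\lfloor n/2\rfloor}/2^n$ is nonincreasing in $n$ and equals $\frac5{16}$ for $n=5$. So for $n\ge5$ the right side is at least $\frac34\cdot2^n=\frac32\cdot2^{n-1}$. If $n=4$ and $\eta=-1$, then $N=4$ and the right side is $16$. In both cases $\rho(L)\ge\frac32$.

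\medskip
\noindent{\bf Step 3: the case $n=4$, $\eta=1$.} Orient $L$ so that every $l_i=1$. Let $D_\pm$ be the summand of $C(L)/(U_1,V_1,U_3,V_3)$ in which $(A_1,A_3)=\pm(1,-1)$. It is a minimal graded complex in the variables $U_2,V_2,U_4,V_4$.

These two complexes are torsion. Indeed, for $j=2,4$, Lemma~\ref{lem:width} shows that $|A_1|,|A_3|\le\frac12$ on $\HFL(L-K_j)$. The shift in (F2) changes $A_1$ and $A_3$ by the same amount. So the homology in (F2) is supported where $|A_1-A_3|\le1$.

By (F1), $D_+$ and $D_-$ are both zero or both nonzero. Suppose they are nonzero, and order the components as $K_1,K_3,K_2,K_4$. Theorem~\ref{thm:torsion} gives sparse sets $S_\pm\subset\R$ of size two. The set
$$\big(\{(1,-1)\}\times S_+\big)\cup\big(\{(-1,1)\}\times S_-\big)$$
is sparse, and Theorem~\ref{thm:sparse} gives $\dim\Khr(L)\ge16$.

Suppose instead that $D_\pm=0$. Then $A_1-A_3\le1$ on $\HFL(L)$. Let $h$ take the values $1,0,-1,0$ on $\mu_1,\mu_2,\mu_3,\mu_4$. By \eqref{eq:norm}, $x(h)=0$. Moreover $h(\lambda_j)=0$ for all $j$. So a coherent norm-minimizing surface has just two boundary circles, parallel to $\lambda_1$ and $\lambda_3$. Neither circle is null-homologous in $E$, so they lie on the same component, which must be an annulus.

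Thus $K_3$ is a $0$--framed parallel copy of $K_1$ in the complement of $K_2\cup K_4$. The forest $L-K_3$ consists of the unknot $K_1$ and two of its meridians. Hence $L=M$ as an unoriented link, and Lemma~\ref{lem:small} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Suppose that $\rho(L)<\frac32$ and that $L$ is not a forest of unknots. By (K1) we may assume that every proper sublink is a forest of unknots. By Lemma~\ref{lem:small} we have $n\ge4$. In particular the components are unknotted and all linking numbers are $0$ or $\pm1$. By Theorem~\ref{thm:surface}, each component $K_i$ bounds a disk which meets each of its neighbors in the linking graph once, and misses the other components.

If $K_i$ had at most one neighbor, it would be a split unknot or a meridian of another component. Since $L-K_i$ is a forest of unknots, $L$ would be one too. So every vertex has degree at least two, and the linking graph contains a cycle. Every proper induced subgraph is a forest, so the linking graph is an $n$--cycle. This contradicts Proposition~\ref{prop:cycle}.
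\end{proof}

\begin{rem}
Two questions are not settled here. We have not classified the links with $\dim Kh(L)=\frac32\cdot2^n$ for $n\ge4$; the case $n=3$ is in \cite{XZ2}. We also do not obtain analogous theorems over $\mathbb Q$, since Theorem~\ref{thm:Nahm} is proved in characteristic two.
\end{rem}

\end{document}
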